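\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,enumerate,array}

\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\Rel}{Rel}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cX}{\mathcal X}
\newcommand{\normal}{\trianglelefteq}
\let\le\leqslant
\let\ge\geqslant

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corC}{Corollary C}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

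\begin{document}

\title{Brauer relations over arbitrary fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Brauer relation over a field $F$ records two finite $G$-sets with isomorphic
permutation modules over $F$. We classify the primitive relations for all
finite groups and all fields. In positive characteristic this settles the case
of $(p,p)$-Dress groups, left open by Bartel and Spencer. In characteristic zero
we determine the number of components of the graph in the Bartel--Dokchitser
classification. As a result, the $p$-rank of the group of primitive relations
is at most $p$ in characteristic zero, while it is unbounded in
characteristic~$p$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and main result}
Let $G$ be a finite group and $F$ a field of characteristic $q\ge0$. We write
elements of the Burnside ring $B(G)$ as linear combinations of subgroups, with
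$H$ standing for $G/H$. The map $X\mapsto F[X]$ sends $B(G)$ to the Grothendieck
ring of $F[G]$-modules with respect to direct sums. Its kernel $\Rel_F(G)$ is the
group of \emph{Brauer relations over $F$}. A relation is \emph{imprimitive} if it
is a sum of relations induced from proper subgroups and relations lifted from
proper quotients, and \emph{primitive} otherwise. The quotient of $\Rel_F(G)$ by
the imprimitive relations is denoted $\Prim_F(G)$. Generators of these quotients,
taken over all subquotients of $G$, give generators of $\Rel_F(G)$.

For $q=0$, the relations in $p$-groups were found by Tornehave and Bouc
\cite{Bouc}, and those in all finite groups by Bartel and Dokchitser
\cite[Theorem A]{BD}. For most quasi-elementary groups $C\rtimes P$, their answer
is given by the number of components of a graph on a set of subgroups of $P$.
They computed this number when $|C|$ is prime \cite{BD2}. For $q>0$, Bartel and
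Spencer \cite{BS} treated all groups except the $(q,q)$-Dress groups, that is, the
extensions of a $q$-quasi-elementary group by a normal $q$-subgroup. They left
that case as an open problem. Here we solve it, and we carry out the count in
characteristic zero for every $C$.

Call $G$ \emph{hypo-elementary} if $G/O_q(G)$ is cyclic, where $O_0(G)=1$. For a
prime $p$, call $G$ \emph{$p$-Dress} if $O^p(G)$ is hypo-elementary, and
\emph{Dress} if it is $p$-Dress for some $p$. When $q=0$ these are the cyclic,
$p$-quasi-elementary and quasi-elementary groups. Hypo-elementary groups have no
non-zero relations.

\begin{thmA}
Let $F$ be a field of characteristic $q\ge0$, and let $G$ be a finite group that
is not hypo-elementary. Then $\Prim_F(G)\ne0$ if and only if one of the following
holds for some prime $p$.
\begin{enumerate}
\item $p\ne q$ and $G$ is a $p$-group: either $C_p\times C_p$, or dihedral of order
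at least $8$, or the Heisenberg group of order $p^3$ with $p$ odd.
\item $G$ has a minimal normal subgroup $L$ that is not a $q$-group, such that
$C_G(L)\le L$ and $G/L$ is $p$-Dress.
\item $G=\F_l^2\rtimes P$ for a prime $l\ne p,q$ and a non-trivial $p$-group $P$ of
diagonal matrices in $\mathrm{GL}_2(\F_l)$.
\item $G=C\rtimes P$, where $P$ is a $p$-group and $C$ is cyclic of order
$l_1\cdots l_t>1$, for distinct primes $l_j\ne p,q$. The kernels $K$ and $K_j$ of
the action of $P$ on $C$ and on $C/C_{l_j}$ satisfy $K_j\ne K$ for all $j$, and
one of the following holds:
\begin{enumerate}
\item $K=1$, $t>1$, and the images of the $K_j$ in $P/\Phi(P)$ are equal and
non-trivial.
\item $K\ne1$, $q=p$, and the following graph $\Gamma$ has $d>1$ components.
Its vertices are the subgroups $H\le P$ of largest order subject to
$H\cap K=1$. Two vertices are adjacent if they generate a proper subgroup of
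$P$, or if their intersections with some $K_j$ are conjugate in $P$.
\item $K\ne1$, $q\ne p$, no subgroup $C_p\times C_p$ of $K$ is normal in $P$, and
the criterion of Theorem B is met.
\end{enumerate}
\end{enumerate}
\end{thmA}

The table gives $\Prim_F(G)$ in each case. For a cyclic normal subgroup $N$ of $G$
we put
\[
  \Theta_N(H,H')=\sum_{U\le N}\mu(|U|)\,(UH-UH'),
\]
where $\mu$ is the M\"obius function.

\begin{center}\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|>{\raggedright\arraybackslash}p{3.9cm}|>{\raggedright\arraybackslash}p{6.7cm}|}
\hline
Case & $\Prim_F(G)$ & Generators\\ \hline
1 & $\Z$ for $C_p\times C_p$ & $1-\sum_{|H|=p}H+pG$\\ \cline{2-3}
  & $\Z/2\Z$ (dihedral), \newline $(\Z/p\Z)^p$ (Heisenberg)
  & $\Theta_{Z(G)}(H_1,H_i)$, where the $H_i$ represent the classes of
    non-central subgroups of order $p$\\ \hline
2 & $\Z$ if $G/L$ is hypo-elementary, $\Z/p\Z$ if not
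  & $C_{p^{k-1}}-p\,C_{p^k}-C_l\rtimes C_{p^{k-1}}+pG$ if $G=C_l\rtimes C_{p^k}$;
    otherwise any relation in which $G$ has coefficient $1$\\ \hline
3 & $\Z/p\Z$ & any relation in which $G$ has coefficient $1$\\ \hline
4a & $\Z/p\Z$ & $\Theta_C(M,M')$, where $M,M'$ are maximal in $P$, $K_1\le M$ and
    $K_1\not\le M'$\\ \hline
4b & $(\Z/p\Z)^{d-1}$ & $\Theta_C(H_1,H_i)$, with one $H_i$ from each component of
    $\Gamma$\\ \hline
4c & see Theorem B & see Theorem B\\ \hline
\end{tabular}
\end{center}

\smallskip
In case (4c) the group $K$ has a unique central subgroup $Z$ of order $p$, and the
commutator subgroup $P'$ is cyclic (see \S\ref{ss:kernel}). We write $X^n$ for the
subgroup generated by the $n$th powers in a group $X$. If $J$ is an abelian
$p$-group containing $Z$, then $J^\circ$ denotes the largest of the subgroups
$J^{p^s}$ that do not contain $Z$.

\begin{thmB}
Let $G=C\rtimes P$ be as in \textup{(4)}, with $K_j\ne K\ne1$ for all $j$ and
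$q\ne p$. Suppose that no subgroup $C_p\times C_p$ of $K$ is normal in $P$. Put
$|P'|=p^r$, $Y=Z(P)$ and $Y_j=Y\cap K_j$.
\begin{enumerate}[\upshape(i)]
\item Suppose that $p$ is odd or that $P$ centralises $P'/(P')^4$. Let $s$ be
minimal with $Y^\circ=Y^{p^s}$, and let $E\le Y/Y^\circ$ be the intersection of
the images of $P^{p^{r+s-1}}$ and $Y_1,\dots,Y_t$. Then $\Prim_F(G)\ne0$ if and
only if
\[
  p^s>2,\qquad [P:Y]=p^{2r},\qquad |E|=p^2,\qquad ZY^\circ/Y^\circ\le E.
\]
In that case $\Prim_F(G)$ is $(\Z/p\Z)^{p-2}$ if $r+s=1$, and $(\Z/p\Z)^{p-1}$
otherwise.
\item In the remaining case $p=2$, and the preimage in $P$ of the centre of
$P/(P')^2$ lies in exactly three maximal subgroups, $M_0=C_P(P'/(P')^4)$, $M_1$
and $M_2$. Put $J_0=Z(M_0)$, and for $i=1,2$ put $J_i=C_P(h_i)$ with any
$h_i\in M_i\setminus M_0$. Consider those $M_i$ in which $P'$ has a complement;
for these, $J_i$ is abelian. Identify $M_i$ with $M_k$ whenever
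\[
  Z\not\le(J_i^\circ\cap Y_j)(J_k^\circ\cap Y_j)\quad\text{for some }j,
\]
and let $d\le3$ be the number of resulting classes. Then $\Prim_F(G)=0$ if
$d\le1$, and $\Prim_F(G)\cong(\Z/2\Z)^{d-1}$ otherwise.
\end{enumerate}
When it is non-zero, $\Prim_F(G)$ is generated by relations $\Theta_{CZ}(H_1,H_i)$,
where the $H_i\le P$ have largest order subject to $Z\not\le H_i$. In \textup{(i)}
one takes $p$ such subgroups for which the images of the $H_i\cap Y$ meet $E$ in
distinct subgroups. In \textup{(ii)} one takes a complement to $P'$ in one $M_i$
from each class.
\end{thmB}

\begin{corC}
If $q=0$, then for every finite group $G$ the group $\Prim_F(G)$ is either $\Z$ or
$(\Z/p\Z)^n$ with $p$ prime and $n\in\{0,1,p-2,p-1,p\}$. In case \textup{(4b)} the
rank of $\Prim_F(G)$ is at most $p^t-1$, and this bound is attained for all $p$
and~$t$.
\end{corC}

\subsection{Overview of the proof}
For a group that is not Dress, $\Prim_F(G)$ is governed by the proper quotients of
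$G$, by a theorem from \cite{BD,BS1}. In \S\ref{s:quotients} we list the groups
that this theorem allows.

For a $p$-Dress group we localise at $p$ and take fixed points under $O^p(G)$.
Because of Dress's idempotent, only imprimitive relations are lost in this step
(\S\ref{s:reduction}). It follows at once that a Dress group with a primitive
relation is quasi-elementary. For $G=C\rtimes P$, what remains is a question about
the kernel of restriction from $P$ to $K$. In \S\ref{s:qe} we answer it by a graph,
treating the two characteristics together. The use of a graph on subgroups of
maximal order, and the relations $\Theta_N$, are taken from \cite[\S7]{BD}.

In characteristic zero the vertices of the graph give irreducible representations
of $P$. In \S\ref{s:zero} we show that two vertices in different components leave
very little freedom for $P$, and then count the components using characters of
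abelian subgroups.

\subsection{Remarks}
The new parts of Theorem A are the treatment of $q$-Dress groups, including (4b),
and Theorem B for $t>1$ and $r+s>1$. Cases (1) and (2), case (4a) for $q\ne p$, and
the case $r+s=1$ of Theorem B come from \cite{BD,BS}.

Case (3) makes a small correction to the published lists. In
\cite[Theorem A(3b)]{BD} and \cite[Theorem 1.1]{BS} the group is required to be a
direct product $(C_l\rtimes P_1)\times(C_l\rtimes P_2)$. Every non-trivial diagonal
$p$-group has to be allowed; see Example \ref{ex:missing}.

In case (4b) there is a closed formula when $t=1$ (Corollary \ref{cor:modular}).
For $t>1$ we do not eliminate the graph, although it can be contracted to one
with at most $p^t$ vertices. Unlike in characteristic zero, $K$ need not have a
cyclic subgroup of index at most $2$.

The results also hold over any commutative local ring with residue field $F$.
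Indeed, every homomorphism between permutation modules over $F$ lifts to that
ring, and isomorphisms lift to isomorphisms by Nakayama's lemma. Relations over
$\Z$ are not treated here.

\subsection{Notation}
We write $\Phi(G)$ for the Frattini subgroup, $O_q(G)$ for the largest normal
$q$-subgroup, and $O^p(G)$ for the smallest normal subgroup of $p$-power index.
When $q=0$, only the trivial group is a $q$-group, and the condition `prime to $q$'
is empty. We put ${}^gh=ghg^{-1}$ and $[g,h]={}^gh\,h^{-1}$. A subscript $(p)$
denotes localisation at $p$, and $R_\Q(G)$ is the rational representation ring.

\section{First properties}

The \emph{mark} of a $G$-set at $H\le G$ is its number of $H$-fixed points. Marks
extend to ring homomorphisms on $B(G)$, and together they determine an element.
The mark at $G$ is the coefficient of $G$. We use three known results.

\begin{theorem}[Artin, Conlon; see {\cite[\S\S5.5--5.6]{Benson}}, {\cite[\S2]{BS}}]
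\label{thm:conlon}
An element of $B(G)$ is a relation over $F$ if and only if its marks vanish at all
hypo-elementary subgroups.
\end{theorem}

\begin{theorem}[Dress; see {\cite[Corollary 5.4.8]{Benson}}]\label{thm:dress}
For each prime $p$ there is an idempotent $e_p\in B(G)_{(p)}$ whose mark is $1$ at
the subgroups containing $O^p(G)$ and $0$ at all others.
\end{theorem}

\begin{theorem}[Ford \cite{Ford}, Bouc \cite{Bouc01}]\label{thm:ford}
Every non-trivial irreducible rational representation of a $p$-group $P$ equals
$\Q[P/H]-\Q[P/H^*]$ for some $H<H^*\le P$ with $[H^*:H]=p$. In particular,
$B(P)\to R_\Q(P)$ is surjective.
\end{theorem}

Subquotients of hypo-elementary groups are hypo-elementary. If $L\normal G$ is a
$q$-group, then $G$ is hypo-elementary if and only if $G/L$ is. Since
$H\cdot\Theta=\Ind_H^G\Res_H\Theta$, we also have:
\begin{equation}\label{eq:ideal}
\text{if $\Theta$ is a relation and $G$ has coefficient $0$ in $x$, then
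$x\Theta$ is imprimitive.}
\end{equation}

\begin{lemma}\label{lem:twoprimes}
A group that is $p$-Dress and $l$-Dress for primes $p\ne l$ is hypo-elementary.
\end{lemma}

\begin{proof}
We may assume $O_q(G)=1$. Then $O^p(G)$ and $O^l(G)$ are cyclic normal subgroups,
and every Sylow subgroup of $G$ lies in one of them. So all Sylow subgroups are
cyclic and normal, and $G$ is cyclic.
\end{proof}

\section{Groups that are not Dress}\label{s:quotients}

\begin{theorem}[{\cite[Theorem 4.3]{BD}, \cite[Theorem 1.2]{BS1}}]\label{thm:quotients}
Suppose that $G$ is not Dress. If all proper quotients of $G$ are hypo-elementary,
then $\Prim_F(G)\cong\Z$. If they are all $p$-Dress for one prime $p$, and not all
hypo-elementary, then $\Prim_F(G)\cong\Z/p\Z$. In these two cases any relation in
which $G$ has coefficient $1$ is a generator. In all other cases $\Prim_F(G)=0$.
\end{theorem}

\begin{proposition}\label{prop:nondress}
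Theorem A holds for groups that are not Dress. The only Dress groups in cases
\textup{(2)} and \textup{(3)} are the groups $C_l\rtimes C_{p^k}$ with faithful
action, where $p$ and $l\ne q$ are primes.
\end{proposition}

\begin{proof}
Suppose that $G$ is not Dress and that its proper quotients are all $p$-Dress. Put
$N=O^p(G)$. Then $N$ is not hypo-elementary, but $NL/L$ is hypo-elementary for
every minimal normal subgroup $L$ of $G$. So every such $L$ lies in $N$ and is not
a $q$-group. In particular $O_q(G)=1$.

\textbf{Case 1: $G$ has two minimal normal subgroups $L_1\ne L_2$.}
As $N$ embeds in $N/L_1\times N/L_2$, its commutator subgroup is a $q$-group, hence
trivial. So $N$ is abelian of order prime to $p$ and $q$, and $N/L$ is cyclic for
every minimal normal $L$. Let $S$ be a non-cyclic Sylow subgroup of $N$, say for the
prime $l$. Every $L$ lies in $S$ and none lies in $\Phi(S)$. Hence $N=S$ is
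elementary abelian. Each $L_i$ embeds in a cyclic quotient of $N$, so
$N=L_1\times L_2\cong\F_l^2$. Write $G=N\rtimes P$. The subgroup $C_P(N)$ is normal
in $G$ and meets $N$ trivially, so it is trivial. Also $P\ne1$, since $G$ is not
$l$-Dress. This is case (3).

\textbf{Case 2: $G$ has a unique minimal normal subgroup $L$.}
If $L$ is non-abelian, then $C_G(L)=1$. Let $L$ be an abelian $l$-group. If
$L\not\le\Phi(G)$, then $G=L\rtimes Q$, and $C_Q(L)$ is normal in $G$, hence
trivial. In both situations we are in case (2).

Suppose that $L\le\Phi(G)$. If $L\le U\normal G$ and $U/L$ is nilpotent, then $U$
is nilpotent by Gasch\"utz's theorem \cite[III.3.5]{Huppert}, and so it is an
$l$-group. Applied to the preimage of $O_q(N/L)$, this shows that $N/L$ is cyclic.
Applied to $N$, it then shows that $N$ is an $l$-group; note that $l\ne p$. As $N$
is not cyclic, $L\not\le\Phi(N)$, so $\Phi(N)=1$. By Maschke's theorem $L$ has a
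$G$-invariant complement in $N$, so $L=N$. A Sylow $p$-subgroup now complements $L$
in $G$, which contradicts $L\le\Phi(G)$.

Conversely, in case (2) the subgroup $L$ is the only minimal normal subgroup. So
$O_q(G)=1$, and the proper quotients of $G$ are the quotients of $G/L$. If $G$ is
not Dress, Theorem \ref{thm:quotients} applies. If $G$ is Dress, it is
quasi-elementary, and $C_G(L)\le L$ forces $G=C_l\rtimes C_{p^k}$ with faithful
action, for some prime $p$.

In case (3) we have $O_q(G)=1$ and $G$ is not quasi-elementary, so $G$ is not Dress.
Every non-trivial normal subgroup meets $\F_l^2$, so all proper quotients are
$p$-quasi-elementary. The quotient by one of the two axes has commutator subgroup
$C_l$, so it is not hypo-elementary. Hence $\Prim_F(G)\cong\Z/p\Z$.
\end{proof}

\section{Main reduction in Dress groups}\label{s:reduction}

\begin{lemma}\label{lem:pgroup}
If $G$ is $p$-Dress and has a proper quotient that is not hypo-elementary, then
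$\Prim_F(G)$ is a finite $p$-group.
\end{lemma}

\begin{proof}
Let $l\ne p$ be a prime. The given quotient is not $l$-Dress, by Lemma
\ref{lem:twoprimes}, so its idempotent $e_l$ is a relation with coefficients in
$\Z_{(l)}$. Let $\epsilon$ be the lift of $e_l$ to $G$; in it $G$ has
coefficient~$1$. If $\Theta$ is a relation in which $G$ has coefficient $n$, then
\[
  \Theta=(1-\epsilon)\Theta+(\Theta-nG)\epsilon+n\epsilon .
\]
The first two terms are imprimitive by \eqref{eq:ideal}, and the third is lifted.
So $\Prim_F(G)_{(l)}=0$ for all $l\ne p$.
\end{proof}

Fix a prime $p$ and put $N=O^p(G)$. Let $R(G)\subseteq B(G/N)_{(p)}$ consist of the
elements whose mark at $H/N$ vanishes for every hypo-elementary $H\ge N$.

\begin{proposition}\label{prop:local}
Taking $N$-fixed points induces an isomorphism
\[
  \Prim_F(G)_{(p)}\;\cong\;R(G)\Big/\Bigl(\sum_{N\le M<G}\Ind R(M)
   +\sum_{1\ne L\normal G}\Inf R(G/L)\Bigr),
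\]
where induction is from $M/N$ and inflation is from $G/NL$.
\end{proposition}

\begin{proof}
Let $f\colon B(G)_{(p)}\to B(G/N)_{(p)}$ be the fixed point map. It deletes the
terms that do not contain $N$, and the mark of $f(\Theta)$ at $H/N$ is the mark of
$\Theta$ at $H$. So $f$ maps relations into $R(G)$. If $x\in R(G)$, then
$e_p\Inf x$ is a relation with image $x$. Thus $f(\Rel_F(G)_{(p)})=R(G)$. If
$\Theta$ is a relation with $f(\Theta)=0$, then $e_p\Theta=0$, so
$\Theta=(1-e_p)\Theta$ is imprimitive by \eqref{eq:ideal}.

It remains to find the image of the imprimitive relations. Those induced from a
subgroup that does not contain $N$ are killed by $f$. If $M\ge N$, then $O^p(M)=N$
and $f$ commutes with induction from $M$. Similarly $O^p(G/L)=NL/L$, and $f$
commutes with inflation from $G/L$. Now apply the first paragraph to $M$ and
to~$G/L$.
\end{proof}

The next theorem is \cite[Theorem 3.2]{BS} when $p\ne q$.

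\begin{theorem}\label{thm:reduction}
If $G$ is $p$-Dress and $\Prim_F(G)\ne0$, then $O^p(G)$ is cyclic of order prime to
$p$ and $q$.
\end{theorem}

\begin{proof}
Suppose that $L=O_q(N)$ is non-trivial. A subgroup $H\ge L$ is hypo-elementary if
and only if $H/L$ is. Therefore $R(G/L)=R(G)$, and $\Prim_F(G)_{(p)}=0$ by
Proposition \ref{prop:local}. Since $G$ is not hypo-elementary, neither is $G/L$,
and Lemma \ref{lem:pgroup} gives $\Prim_F(G)=0$. This contradiction shows that $N$
is cyclic of order prime to $q$. Its order is prime to $p$ because $O^p(N)=N$.
\end{proof}

\section{Quasi-elementary groups}\label{s:qe}

It remains to treat $G=C\rtimes P$, where $P$ is a $p$-group and $C$ is cyclic of
order prime to $p$ and $q$. If $q\ne p$, all hypo-elementary subquotients of $G$ are
cyclic, so we may take $F=\Q$. We call this the \emph{rational case}, and we call
$q=p$ the \emph{modular case}.

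If $C=1$, there are no non-zero relations in the modular case. In the rational case
the primitive relations are those of case (1), by \cite{Bouc} and
\cite[Theorem A]{BD}. From now on $C\ne1$. Let $l_1,\dots,l_t$ be the primes
dividing $|C|$, and let $K$ and $K_j$ be the kernels of the action of $P$ on $C$ and
on $C/C_{l_j}$. The group $P/K$ is abelian with at most $t$ generators, and each
$K_j/K$ is cyclic. If $l_j^2$ divides $|C|$, then $K_j=K$.

\subsection{Passing to $P$}
For $N\normal P$, put
\[
  R(P,N)=\{x\in B(P)_{(p)}:\ \Res_Nx\in\Rel_F(N)_{(p)}\}.
\]
In the modular case this is the kernel of $\Res_N$. For $H\le P$, the group $CH$ is
hypo-elementary if and only if $H\le K$ and $H$ is hypo-elementary. So
$R(G)=R(P,K)$. The minimal normal subgroups of $G$ are the $C_{l_j}$ and the
subgroups of order $p$ in $K\cap Z(P)$. By Proposition \ref{prop:local},
\begin{equation}\label{eq:main}
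  \Prim_F(G)_{(p)}\cong R(P,K)/I,
\end{equation}
where $I$ is the sum of the following submodules:
\begin{enumerate}[({I}1)]
\item $\Ind_M^PR(M,M\cap K)$, for $M$ maximal in $P$;
\item $\Inf R(P/Z,K/Z)$, for $Z\le K\cap Z(P)$ of order $p$;
\item $R(P,K_j)$, for $1\le j\le t$.
\end{enumerate}

\begin{lemma}\label{lem:Kj}
If $K_j=K$ for some $j$, then $\Prim_F(G)=0$. Otherwise $|C|$ is square-free, and
$\Prim_F(G)$ is a $p$-group unless $K=1$ and $t=1$.
\end{lemma}

\begin{proof}
We may assume that $G$ is not hypo-elementary. If $K_j=K$, then $G/C_{l_j}$ is not
hypo-elementary either, and $I=R(P,K)$. Apply Lemma \ref{lem:pgroup} and
\eqref{eq:main}. Now let all $K_j\ne K$. Then $P$ acts non-trivially on each
$C_{l_j}$, so Lemma \ref{lem:pgroup} applies with the quotient $G/K$ if $K\ne1$, and
with $G/C_{l_1}$ if $t>1$.
\end{proof}

From now on we assume that $K_j\ne K$ for all $j$.

\begin{lemma}\label{lem:lift}
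If $x=\sum n_HH\in B(P)$ lies in $R(P,K)$, then
$\Theta=\sum_{U\le C}\mu(|U|)\sum n_H\,UH$ is a relation over $F$. Its class
corresponds to $\pm x$ under \eqref{eq:main}.
\end{lemma}

\begin{proof}
Let $C^j\le C$ have index $l_j$. In $B(G)$ we have
$\Theta=\Inf x\cdot\prod_j(C^jP-G)$. Up to conjugacy, a hypo-elementary subgroup of
$G$ has the form $S=C_0\times S_0$ with $C_0\le C$ and $S_0\le P$. If $S_0\le K$,
the mark of $\Inf x$ at $S$ is zero. Otherwise $S_0$ acts non-trivially on some
$C_{l_j}$. Then $C_0\le C^j$, and $S$ has exactly one fixed point on $G/C^jP$, so
the mark of $C^jP-G$ is zero. Hence $\Theta$ is a relation. Its terms that contain
$C$ give $\mu(|C|)x$.
\end{proof}

\subsection{Primitive relations when $K=1$}
If $t=1$, then $G=C_l\rtimes C_{p^k}$ with faithful action. Its hypo-elementary
subquotients are cyclic, so $\Prim_F(G)=\Prim_\Q(G)$. This group is $\Z$, with the
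generator shown in case (2) of the table \cite[Proposition 6.5]{BD}.

Let $t>1$. The right-hand side of \eqref{eq:main} involves only restrictions to
cyclic groups, which have no non-zero relations over any field. So it does not
depend on $F$, and $\Prim_F(G)\cong\Prim_\Q(G)$ by Lemma \ref{lem:Kj}. By
\cite[Theorem A(4a)]{BD}, the latter is $\Z/p\Z$ under condition (4a), with the
generator shown in the table, and is zero otherwise. That generator is a relation
over $F$ by Lemma \ref{lem:lift}.

From now on we assume that $K\ne1$.

\subsection{The kernel $K$ in the rational case}\label{ss:kernel}
Let $F=\Q$. Since $\Rel_\Q(P)\subseteq R(P,K_1)$, Theorem \ref{thm:ford} allows us to
replace Burnside rings by rational representation rings in \eqref{eq:main}. Then
$R(P,N)$ becomes the group of virtual representations that restrict to zero on
$N$. The following lemma is a variant of \cite[Proposition 7.6]{BD}.

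\begin{lemma}\label{lem:kernel}
If $K$ contains a subgroup $V\cong C_p\times C_p$ that is normal in $P$, then
$\Prim_\Q(G)=0$.
\end{lemma}

\begin{proof}
Decompose $x\in R(P,K)$ according to the $P$-orbits of irreducible rational
representations of $V$. Each summand again lies in $R(P,K)$. So we may assume that
$x$ lies over the orbit of one representation $\theta$. The kernel of $\theta$ is
non-trivial. If it is normal in $P$, then $x$ lies in a submodule (I2). Otherwise
the stabiliser $M$ of $\theta$ has index $p$, and $x=\Ind_M^Py$, where $y$ is the
$\theta$-isotypic part of $\Res_Mx$. The restriction of $y$ to $M\cap K$ is the
$\theta$-isotypic part of $\Res_{M\cap K}x=0$. So $x$ lies in a submodule (I1).
\end{proof}

Assume that there is no such $V$. By \cite[Lemma 1.4]{Berkovich}, every non-trivial
$N\le K$ that is normal in $P$ is cyclic, generalised quaternion, semidihedral, or
dihedral of order at least $8$. Thus all these $N$ have the same unique central
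subgroup $Z=\langle z\rangle$ of order $p$, and $Z\le Z(P)$. Each of them has
exactly one irreducible rational representation that is non-trivial on $Z$.

As in \cite[\S7.1]{BD}, choose a cyclic subgroup $D\le K$ of index at most $2$ that
is normal in $P$ and satisfies $C_K(D)=D$. (In $Q_8$ there are three candidates,
and the $2$-group $P$ fixes one.) Then $P/D$ embeds in $\Aut C\times\Aut D$. Hence
$P'\le D$ is cyclic.

Suppose that $Z\not\le\Phi(P)$. Then $P=Z\times M$ for some $M$, so $K=Z$ and $P$ is
abelian. This is exactly the case $r+s=1$ of Theorem B. By
\cite[Theorem A(4b)]{BD}, $\Prim_\Q(G)$ is $(\Z/p\Z)^{p-2}$ if all $K_j$ have the
same two-dimensional image in $P/\Phi(P)$, and is zero otherwise. Each $K_j$ has at
most two generators, so this is the assertion of Theorem B, and the generators
given there are the ones we have stated. So in the rational case we assume from
now on that $Z\le\Phi(P)$.

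\subsection{Primitive relations when $K\ne1$}

\begin{notation}
In the modular case put $D=K$. In both cases let $\cH$ be the set of subgroups of
$P$ that meet $D$ trivially, and let $\cH_m$ consist of its members of largest
order. These groups are abelian, because $P/D$ is. For $H\in\cH$ put
\[
  [H]=\begin{cases}
  P/H\in B(P)&\text{in the modular case,}\\
  \chi_H=\Q[P/H]-\Q[P/HZ]\in R_\Q(P)&\text{in the rational case.}
  \end{cases}
\]
The degree of $[H]$ (cardinality or dimension) is a constant times $1/|H|$. Let
$\Lambda$ be the $\Z_{(p)}$-span of the $[H]$, and let $\Lambda_0$ be its submodule
of elements of degree zero.
\end{notation}

In the modular case $\Lambda$ has a basis $\cX$ consisting of the transitive
$P$-sets on which $K$ acts freely. In the rational case let $\cX$ be the set of
irreducible rational representations that are non-trivial on $Z$. Here $\chi_H$ is
the complement to the $Z$-invariants in $\Q[P/H]$. If $\chi\in\cX$ is written as in
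Theorem \ref{thm:ford}, then $H\in\cH$, and $\chi$ is a constituent of $\chi_H$ of
the same degree. So $\chi=\chi_H$. Therefore in both cases:
\begin{itemize}
\item $\cX$ is a basis of $\Lambda$, and each of its members has the form $[H]$;
\item its members of smallest degree are exactly the $[H]$ with $H\in\cH_m$.
\end{itemize}
In the rational case the same argument applies to every subgroup $M\ge Z$. So if
$\chi\in\cX$ is induced from such an $M$, then $\chi=\chi_H$ for some $H\le M$.

\begin{lemma}\label{lem:I0}
We have $\Prim_F(G)\cong\Lambda_0/I_0$, where $I_0$ is spanned by the elements of
degree zero of the following two kinds:
\begin{enumerate}[\upshape(a)]
\item combinations of $[H]$ with all $H$ in one maximal subgroup of $P$;
\item combinations of members of $\cX$ whose restrictions to one $K_j$ are
proportional.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the modular case. For $N\normal P$, the restrictions of $P/H$ and $P/H'$ to
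$N$ are proportional if $H\cap N$ and $H'\cap N$ are conjugate in $P$. Otherwise they
have no orbit type in common. So $R(P,N)$ is a direct sum over the $P$-classes of
subgroups $U\le N$. The summand for $U$ consists of the combinations of degree zero
of subgroups $H$ with $H\cap N=U$.

Take $N=K$. The summand for $U=1$ is $\Lambda_0$. If $U\ne1$ is normal in $P$, its
summand lies in a submodule (I2). If $U$ is not normal, all the $H$ lie in $N_P(U)$,
and the summand lies in a submodule (I1). The projection to $\Lambda_0$ kills (I2).
It maps (I1) and (I3) onto the spans of the elements (a) and (b), respectively.

In the rational case, splitting off the $Z$-invariants gives
\[
  R(P,K)=\Inf R(P/Z,K/Z)\oplus\Lambda_0,
\]
because $K$ has only one irreducible representation that is non-trivial on $Z$. The
same holds for $R(M,M\cap K)$, since every maximal subgroup $M$ contains $Z$. So
(I1) projects onto the span of the elements (a). By Clifford's theorem, the
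restrictions to $K_j$ of two irreducible representations are proportional or have
no common constituent. So (I3) projects onto the span of the elements (b).
\end{proof}

Let $\Gamma$ be the graph on $\cH_m$ in which $H$ and $H'$ are adjacent if
$\langle H,H'\rangle\ne P$, or if $\Res_{K_j}[H]=\Res_{K_j}[H']$ for some $j$. In the
modular case this is the graph of Theorem A(4b).

\begin{theorem}\label{thm:graph}
Let $H_1,\dots,H_d$ represent the components of $\Gamma$. Then
$\Prim_F(G)\cong(\Z/p\Z)^{d-1}$. A basis is given, for $2\le i\le d$, by
$\Theta_C(H_1,H_i)$ in the modular case and by $\Theta_{CZ}(H_1,H_i)$ in the
rational case.
\end{theorem}

\begin{proof}
\textbf{Step 1: generators.} All congruences are modulo $I_0$. Let
$H\in\cH\setminus\cH_m$. Then $|H|<[P:D]$, so $HD$ lies in a maximal subgroup $M$.
The group $A=H_1\cap M$ has order at least $|H|$. Using (a) for $M$, and then for a
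maximal subgroup containing $H_1$, we get
\[
  [H]\equiv\frac{|A|}{|H|}\,[A]\equiv\frac{|H_1|}{|H|}\,[H_1].
\]
Adjacent vertices give congruent elements. Hence $\Lambda_0/I_0$ is generated by
the $[H_1]-[H_i]$. If $d>1$, then $H_i$ has a subgroup $H$ of index $p$, and
$p[H_i]\equiv[H]\equiv p[H_1]$. So these generators are killed by $p$.

\textbf{Step 2: independence.} Define $\kappa\colon\Lambda\to\F_p^d$ on the basis
$\cX$ as follows. For $H$ in the $i$th component, $[H]$ goes to the $i$th basis
vector; the other members of $\cX$ go to zero. This is well defined, since
$[H]=[H']$ makes $H$ and $H'$ adjacent. It suffices to show that $\kappa(I_0)=0$.

The degrees of the members of $\cX$ are $p$-power multiples of the smallest one,
$\delta$ say. So in an element of degree zero, the coefficients of the members of
degree $\delta$ add up to zero modulo $p$. This shows that $\kappa$ kills the
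elements (b), and also the elements (a) in the modular case.

In the rational case an element (a) is $\Ind_M^P\sum n_\psi\psi$, where the $\psi$
are irreducible, non-trivial on $Z$, and $\sum n_\psi\dim\psi=0$. Each $\dim\psi$
is a $p$-power multiple of $\delta/p$. Those $\psi$ of dimension $\delta/p$ induce
to representations $\chi_H$ with $H\in\cH_m$ and $H\le M$. These $H$ lie in one
component, and the corresponding $n_\psi$ add up to zero modulo $p$.

It remains to show that $\kappa(\Ind\psi)=0$ when $\dim\psi\ge\delta$. We may assume
that $\Ind\psi$ has a constituent $\chi_H$ with $H\in\cH_m$. Then
$\psi=\Res_M\chi_H$ by Frobenius reciprocity. As $\psi$ is irreducible,
$H\not\le M$, and Mackey's formula gives $\Ind\psi=\chi_{H\cap M}$. Now
$HZ/(H\cap M)\cong C_p\times C_p$. Decomposing its regular representation, we find
\[
  \chi_{H\cap M}=\sum_{H'}\chi_{H'},
\]
where $H'$ runs over the $p$ subgroups of index $p$ in $HZ$ that contain $H\cap M$
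but not $Z$. They lie in $\cH_m$, and they are pairwise adjacent because $HZ\ne P$.
So $\kappa(\Ind\psi)=0$.

The generators are turned into the stated relations by Lemma \ref{lem:lift}.
\end{proof}

This completes the proof of Theorem A, apart from Theorem B.

\begin{corollary}\label{cor:modular}
In the modular case $d\le p^t$. If $t=1$, then $d>1$ if and only if $P$ is generated
by two complements to $K$. In that case $d$ is the number of maximal subgroups of
$P$ that contain a complement to $K$.
\end{corollary}

\begin{proof}
If $K$ has no complement, every vertex lies in a maximal subgroup containing $K$.
There are at most $(p^t-1)/(p-1)$ of these. Otherwise the vertices are the
complements. Choose $K_0\normal P$ of index $p$ in $K$. For a vertex $H$, the group
$HK_0/K_0$ is a complement to the central subgroup $K/K_0$ of $P/K_0$. There are
$|\Hom(P/K,C_p)|\le p^t$ such complements, and vertices with the same $HK_0$ are
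adjacent.

If $t=1$, then $K_1=P$, and conjugate vertices never generate $P$. So two vertices
are adjacent exactly when they lie in a common maximal subgroup. Complements are
cyclic and are not contained in $\Phi(P)$. If two of them generate $P$, then each
complement lies in exactly one maximal subgroup.
\end{proof}

\section{The graph in the rational case}\label{s:zero}

We now prove Theorem B by counting the components of $\Gamma$. Recall that $P'$ is
cyclic of order $p^r$, that $Z\le P'$ if $r>0$, and that $Z\le\Phi(P)$. The set $\cH$
consists of the subgroups that do not contain $Z$. Put $P^+=P$ if $p$ is odd, and
$P^+=C_P(P'/(P')^4)$ if $p=2$. Thus an element of $P^+$ acts on $P'$ as the $u$th
power map for some $u\equiv1\pmod p$, with $u\equiv1\pmod 4$ if $p=2$. For such $u$
we have
\begin{equation}\label{eq:val}
  v_p(1+u+\dots+u^{k-1})=v_p(k),
\end{equation}
and so these sums represent all residue classes modulo any power of $p$.

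\subsection{Edges and components}
If $\chi_H$ and $\chi_{H'}$ are induced from the same maximal subgroup, then $H$ and
$H'$ lie in the same component. We will use this together with the following
consequence of Clifford's theorem.

\begin{lemma}\label{lem:clifford}
Let $\chi\in\cX$ factor through a quotient $\bar P$ of $P$. If $y\in\bar P$ has order
$p$ and $[y,\bar P]=Z$, then $\chi$ is induced from the centraliser of $y$, which has
index $p$.
\end{lemma}

\begin{proof}
The subgroup $\langle y\rangle\times Z$ is normal in $\bar P$. Its $p$ irreducible
rational representations that are non-trivial on $Z$ are permuted transitively,
with stabiliser the centraliser of $y$.
\end{proof}

\begin{lemma}\label{lem:edge}
Suppose that $H,H'\in\cH_m$ generate $P$. They are adjacent if and only if
$Z\not\le(H\cap Y_j)(H'\cap Y_j)$ for some $j$.
\end{lemma}

\begin{proof}
Suppose that $z=aa'$ with $a\in H\cap Y_j$ and $a'\in H'\cap Y_j$. Then $a$ acts
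trivially on $\chi_H$ and as $z$ on $\chi_{H'}$, so the restrictions to $K_j$ differ.

Suppose that there is no such factorisation, and put $U=H\cap K_j$ and
$U'=H'\cap K_j$. If $a\in U$, $a'\in U'$ and $aa'\in Z$, then $a$ and $a'$ commute
with $H$ and $H'$, so they lie in $Y_j$. Hence $UU'\cap Z=1$. It follows that
$(1-z)(\sum_{a\in U}a)(\sum_{a'\in U'}a')$ is a non-zero element of $\Q[K_j]$. An
irreducible representation on which it is non-zero is non-trivial on $Z$, and has
non-zero fixed vectors under $U$ and under $U'$. So it occurs in the restrictions of
both $\chi_H$ and $\chi_{H'}$. These restrictions have the same degree, so they are
equal by Clifford's theorem.
\end{proof}

\begin{lemma}\label{lem:pair}
Suppose that $P$ is non-abelian and that $H,H'$ lie in different components. Put
$X=H\cap H'$. Then $X\le Y$, every element of order $p$ in $P^+/X$ is central in
$P/X$, and $(H\cap P^+)/X$ is cyclic.
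\end{lemma}

\begin{proof}
The abelian groups $H$ and $H'$ generate $P$, so $X$ is central. Both $\chi_H$ and
$\chi_{H'}$ factor through $P/X$. We work in this quotient, in which $P'$ embeds.

Let $y\in P^+/X$ have order $p$. A conjugate of $y$ has the form $cy$ with $c\in P'$,
and $1=(cy)^p=c^{1+u+\dots+u^{p-1}}$. By \eqref{eq:val}, $c\in Z$. If $y$ were not
central, Lemma \ref{lem:clifford} would place $H$ and $H'$ in the same component. So
$y$ is central. Then $y\in H'Z/X$, as otherwise $\langle H',y\rangle$ would be a
larger member of $\cH$. Since $H/X$ meets $H'/X$ trivially, the abelian group
$(H\cap P^+)/X$ has at most one subgroup of order $p$.
\end{proof}

The next lemma is a standard description of the representations of $P^+$.

\begin{lemma}\label{lem:tame}
Let $J=Z(P^+)$, and let $s$ be minimal with $J^\circ=J^{p^s}$.
\begin{enumerate}[\upshape(1)]
\item For $g,h\in P^+$, the element $[g^k,h]$ generates $\langle[g,h]^k\rangle$. As
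$k$ varies, it runs through all of $\langle[g,h]\rangle$.
\item Suppose that $p^s>2$. Among the irreducible rational representations of $P^+$
that are non-trivial on $Z$, those of smallest degree correspond to the Galois
orbits of linear characters $\omega$ of $J/J^\circ$ that are non-trivial on $Z$. The
representation $\chi_\omega$ has degree $[P^+:J]^{1/2}(p-1)p^{s-1}$. Its character
vanishes outside $J$, and on $J$ it is a multiple of the sum of the conjugates of
$\omega$.
\item If $\chi_\omega=\Q[P^+/H]-\Q[P^+/HZ]$, then $H\cap J=\ker\omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from $[g^k,h]=[g,h]^{1+u+\dots+u^{k-1}}$ and \eqref{eq:val}. By (1),
every $h\in P^+\setminus J$ is conjugate to $zh$. So an irreducible complex character
that is non-trivial on $Z$ vanishes outside $J$. It therefore has degree
$[P^+:J]^{1/2}$, is determined by its central character $\omega$, and has the same
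field of values as $\omega$. The order of $\omega$ is at least $p^s$, with equality
if and only if $\omega(J^\circ)=1$. As $p^s>2$, either $p$ is odd or the field of
values contains $\sqrt{-1}$. So the Schur index is $1$ by Roquette's theorem
\cite[Corollary 10.14]{Isaacs}. This proves (2). For (3), an element of $J$ acts
trivially on $(1-z)\Q[P^+/H]$ if and only if it lies in $H$.
\end{proof}

\subsection{The case $P^+=P$}
We prove Theorem B(i). Here $J=Y$.

\textbf{Step 1: if $\Gamma$ is disconnected, then $[P:Y]=p^{2r}$ and $p^s>2$.}
If $P$ is abelian, this holds because $Z\le\Phi(P)$ gives $s\ge2$. Let $P$ be
non-abelian, and let $H,H'$ lie in different components. By Lemma \ref{lem:pair},
\begin{equation}\label{eq:xy}
  H=\langle x\rangle X,\qquad H'=\langle y\rangle X,\qquad P=\langle x,y\rangle Y,
  \qquad P'=\langle[x,y]\rangle
\end{equation}
for some $x$ and $y$. By Lemma \ref{lem:tame}(1), the conjugates of $x$ fill $P'x$, and
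the $\langle x\rangle$-conjugates of $y$ fill $P'y$. Hence
$[P:C_P(x)]=[C_P(x):Y]=p^r$.

Suppose that $p^s=2$. Then $r=1$, since otherwise $P'$ would contain a central element
of order $4$. So $[P:Y]=4$, and $Y=Z\times Y_0$ for some $Y_0$. If $Y_0\in\cH_m$, it is
adjacent to every other vertex, because $P$ is non-abelian. Otherwise the vertices
have index $4$. Each $\chi_H$ is then two-dimensional, and its image is a non-abelian
$2$-subgroup of $\mathrm{GL}_2(\Q)$, hence dihedral of order $8$. So $\chi_H$ is induced
from two of the three maximal subgroups that contain $Y$. Any two of the $\chi_H$ share
such a subgroup. In both cases $\Gamma$ is connected, a contradiction.

From now on we assume that $[P:Y]=p^{2r}$ and $p^s>2$. Put $n=p^{r+s-1}$.

\textbf{Step 2: $\pi(g)=g^nY^\circ$ defines a homomorphism $P\to Y/Y^\circ$, whose
image $E_0$ is killed by $p$.}
By Lemma \ref{lem:tame}(1), $g^{p^r}\in Y$. So $g^n\in Y$ and $g^{np}\in Y^\circ$. The
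Hall--Petrescu formula \cite[III.9.4]{Huppert} reads
\[
  g^nh^n=(gh)^n\prod_{i=2}^nc_i^{\binom ni},
\]
where $c_i$ lies in the $i$th term of the lower central series, hence in
$(P')^{p^{i-2}}$. Moreover $v_p\binom ni\ge r+s-1-v_p(i)\ge r-(i-2)$. For the last
inequality, use $v_p(i)\le i-2$ if $p$ is odd, and $s\ge2$ and $v_2(i)\le i-1$ if
$p=2$. So every factor of the product is trivial.

We identify $Z$ with its image in $Y/Y^\circ$.

\textbf{Step 3: if $Z\not\le E_0$, then $\Gamma$ is connected.}
Here $P$ is non-abelian, by the minimality of $s$. Choose a character $\omega$ of
$Y/Y^\circ$ that is trivial on $E_0$ and non-trivial on $Z$, and let
$\chi_\omega=\chi_H$. Suppose that $H'$ lies in another component, and take $x,y$ as in
\eqref{eq:xy}. The character $\omega$ has order $p^s$, and
$\omega(y^{p^r})^{p^{s-1}}=1$. So $\omega(y^{p^r}v^p)=1$ for some $v\in Y$. The element
$g=y^{p^{r-1}}v$ has order $p$ modulo $\ker\omega$, and $[g,P]=Z$ by Lemma
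\ref{lem:tame}(1). By Lemma \ref{lem:clifford}, $\chi_H$ is induced from the centraliser
of $g$. This subgroup contains $H'$, a contradiction.

\textbf{Step 4: if $Z\le E_0$, then $\Gamma$ has $|E|/p$ components.}
Fix a primitive $p$th root of unity $\zeta$, and let $\Omega$ be the set of characters
$\omega$ of $Y/Y^\circ$ with $\omega(z)=\zeta$. The $\chi_H$ with $H\in\cH_m$ are the
$\chi_\omega$ with $\omega\in\Omega$. They have degree $(p-1)n$.

For $\omega\in\Omega$, the kernel $M_\omega$ of $\omega\circ\pi$ is a maximal subgroup.
If $g\notin M_\omega$, all eigenvalues of $g$ on $\chi_\omega$ have order $pn$. Comparing
degrees, we see that $\chi_\omega$ is irreducible under $\langle g\rangle$. So it is not
induced from any maximal subgroup that contains $g$. Consequently, if
$\chi_H=\chi_\omega$, then $M_\omega$ is the only maximal subgroup containing $H$. Also
$M_\omega=M_{\omega'}$ if and only if $\omega$ and $\omega'$ agree on $E_0$.

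By Lemma \ref{lem:tame}(2), $\chi_\omega$ and $\chi_{\omega'}$ have the same restriction
to $K_j$ if and only if $\omega'=\omega^k$ on $Y_j$ for some $k\equiv1\pmod p$. For such
$k$, the characters $\omega$ and $\omega^k$ agree on $E_0$. So the components of
$\Gamma$ correspond to the classes of the equivalence relation on $\Omega$ generated by
agreement on $E_0$ and agreement on one of the $Y_j$. These classes are the cosets of
the product of the annihilators of $E_0,Y_1,\dots,Y_t$, which is the annihilator of
$E$. Thus the components correspond to the characters of $E$ that send $z$ to $\zeta$,
and there are $|E|/p$ of them.

Finally, $K\cap Y$ and $K_1/K$ are cyclic, so $Y_1$ has at most two generators. As $E$ is
killed by $p$, its order is $p$ or $p^2$. Theorem B(i) now follows from Theorem
\ref{thm:graph}, and the description of the representatives from Lemma
\ref{lem:tame}(3).\qed

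\subsection{The case $P^+\ne P$}
We prove Theorem B(ii). Here $p=2$, $r\ge2$, and $M_0=P^+$ has index $2$. Let $w\in P'$
have order $4$, so that $w^2=z$ and $M_0=C_P(w)$. Let $T$ be the preimage in $P$ of the
centre of $P/(P')^2$.

\textbf{Step 1: the three maximal subgroups.}
Let $h\notin M_0$. Then $C_{P'}(h)=Z$, and the $P'$-conjugates of $h$ fill $(P')^2h$. So
the kernel of the homomorphism $P\to P'/(P')^2$, $g\mapsto[g,h]$, is
$M(h)=P'C_P(h)$. This is a proper subgroup, since $P'\le\Phi(P)$ and $h$ is not central.
Therefore
\begin{equation}\label{eq:class}
  [P:M(h)]=2,\qquad [P:C_P(h)]=2^r,\qquad\text{the class of $h$ is $P'h$}.
\end{equation}
In particular $h\notin T$, so $T\le M_0$. The commutator subgroup of $C_P(h)$ lies in
$C_{P'}(h)=Z\le(P')^2$. So $M(h)/(P')^2$ is an abelian subgroup of index $2$ in
$P/(P')^2$, a group whose commutator subgroup has order $2$. It follows that
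$P/T\cong C_2\times C_2$. Hence $T$ lies in exactly three maximal subgroups
$M_0,M_1,M_2$, and $M(h)=M_i$ for $h\in M_i\setminus M_0$. No abelian subgroup maps onto
$P/T$, so every member of $\cH$ lies in some $M_i$.

\textbf{Step 2: if $\Gamma$ is disconnected, then $P'$ has a complement in $M_1$ or
$M_2$.}
Choose a vertex $H\not\le M_0$ and a vertex $H'$ in another component. Let
$h\in H\setminus M_0$. It is enough to show that $HZ=C_P(h)$, since then $H$ is a
complement to $P'$ in $M(h)$.

Suppose not, and put $H^+=H\cap M_0$. The group $C_P(h)\cap M_0$ lies in $T$, is abelian
modulo $Z$, and is larger than $H^+Z$. So it contains an element $g\notin H^+Z$ with
$g^2\in H^+Z$. Replacing $g$ by $gw$ if necessary, we obtain an element $g$ with
\[
  g\in T\setminus H^+Z,\qquad g^2\in H^+,\qquad [g,H^+]\le Z.
\]
Here $gw\notin H^+Z$ because $w\notin C_P(h)$.

If $g$ centralises $H^+$, then $\langle H^+,g\rangle$ is a vertex contained in $T$. It is
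adjacent to all other vertices, which is impossible. So $g$ does not centralise $H^+$. By
Lemma \ref{lem:pair} we have $H^+=\langle a\rangle X$ with $X=H\cap H'$ central, and then
$[g,a]=z$. Since $g^2\in H^+$ commutes with $g$, we have $g^2a^{2k}\in X$ for some $k$.
Hence $(ga^k)^2\in XZ$, and one of $ga^k$ and $ga^kw$ has its square in $X$. Its image in
$P^+/X$ is an involution that does not commute with $a$. This contradicts Lemma
\ref{lem:pair}.

\textbf{Step 3: the edges.}
By Step 2 we may assume that $P'$ has a complement in some $M_i$. By Step 1, the vertices
are then exactly the complements to $P'$ in the groups $M_i$. Two complements in the same
$M_i$ are adjacent. Complements in different $M_i$ generate $P$.

Suppose that $M_i$ contains a complement. We claim that $J_i$ is abelian and contains $Y$,
and that, as $H$ runs over the complements in $M_i$, the group $H\cap Y$ runs over the
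groups $\ker\omega\cap Y$, where $\omega$ is a character of $J_i/J_i^\circ$ that is
non-trivial on $Z$. For $i=0$ this is Lemma \ref{lem:tame}(2) and (3), which apply because
$w\in J_0$. For $i=1,2$, every complement meets $P'h_i$, so by \eqref{eq:class} it has a
conjugate that contains $h_i$. Up to conjugacy, the complements to $P'$ in $M_i$ are
therefore the complements to $Z$ in $J_i$. So $J_i$ is abelian, $J_i^\circ=J_i^2$, and the
claim follows.

Let $i\ne k$ and put $A_j=(J_i^\circ\cap Y_j)(J_k^\circ\cap Y_j)$. If $Z\le A_j$ for all
$j$, then no complement in $M_i$ is adjacent to a complement in $M_k$, by the claim and
Lemma \ref{lem:edge}. Suppose that $Z\not\le A_j$ for some $j$. Choose a character $\eta$
of $Y_j/A_j$ that is non-trivial on $Z$. It extends to $J_i/J_i^\circ$ and to
$J_k/J_k^\circ$. By the claim, there are complements $H\le M_i$ and $H'\le M_k$ with
$H\cap Y_j=H'\cap Y_j=\ker\eta$. They are adjacent by Lemma \ref{lem:edge}. So the
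components of $\Gamma$ are the classes described in Theorem B(ii), and Theorem
\ref{thm:graph} completes the proof.\qed

\medskip
Corollary C follows from Theorems A and B, Corollary \ref{cor:modular}, and Example
\ref{ex:sharp} below.

\section{Examples}

\begin{example}
Let $G=C_3\rtimes(C_2\times C_2)$ be dihedral of order $12$. Then $K$ has order $2$ and has
two complements $H$ and $H'$. In characteristic $2$, Corollary \ref{cor:modular} gives
$\Prim_F(G)\cong\Z/2\Z$, generated by $H-H'-C_3H+C_3H'$. Over $\Q$ this relation is
imprimitive, since $p^s=2$ in Theorem B(i).
\end{example}

\begin{example}\label{ex:sharp}
We show that $d=p^t$ occurs in the modular case. Let $k=\F_{p^t}$ and $A=(\Z/p^2\Z)^t$, and
fix a surjective homomorphism $A\to k$, $a\mapsto\bar a$. Let $A$ act on $K=k\times k$ by
$a\cdot(b,c)=(b,c+\bar ab)$, and put $P=K\rtimes A$. Choose distinct primes
$l_j\equiv1\pmod{p^2}$, and let $P$ act on $C_{l_j}$ through a faithful action of the $j$th
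coordinate of $A$.

The subgroup $\Phi(P)=(0\times k)\times pA$ is central and elementary abelian. The quotient
$P/\Phi(P)$ is $k^2$, with coordinates $(\bar a,b)$, and the commutator pairing on it is
$\bar ab'-\bar a'b$. For $\lambda\in k$, let $T_\lambda\le P$ be the preimage of the line
$b=\lambda\bar a$. It is abelian of exponent $p^2$ and maps onto the free
$\Z/p^2\Z$-module $A$, so it contains a complement to $K$. Conversely, a complement is
abelian, so its image in $k^2$ is the graph of an additive map $f$ with $xf(y)=yf(x)$. It
therefore lies in some $T_\lambda$.

Complements in the same $T_\lambda$ are adjacent. Complements in different $T_\lambda$
generate $P$, and their intersections with each $K_j$ have different images in
$P/\Phi(P)$. So they are not adjacent, and $\Prim_F(G)\cong(\Z/p\Z)^{p^t-1}$ in
characteristic $p$.
\end{example}

\begin{example}
Let $n\ge2$ and $P=K\times\langle x\rangle\times\langle y\rangle$, with cyclic factors of
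orders $p^n$, $p^n$ and $p^{2n}$. Put $K_1=K\langle x\rangle$ and
$K_2=K\langle xy^{p^n}\rangle$. Both have cyclic quotient of order $p^{2n}$, and
$K_1\cap K_2=K$. So they arise from an action on $C_{l_1}\times C_{l_2}$ whenever
$l_1\equiv l_2\equiv1\pmod{p^{2n}}$. In Theorem B(i) we have $r=0$ and $s=n$, and $E$ is
generated by the images of $Z$ and $x^{p^{n-1}}$. Hence $\Prim_\Q(G)\cong(\Z/p\Z)^{p-1}$.
\end{example}

\begin{example}
Let $K=\langle c,g\rangle$ be dihedral, with $c$ of order $8$ and $g$ a reflection. Let
$P=K\rtimes\langle h\rangle$, where $h$ has order $16$, ${}^hc=c^5$ and ${}^hg=cg$. Put
$G=C_{17}\rtimes P$, with $\langle h\rangle$ acting faithfully on $C_{17}$. Theorem B(ii)
applies, and $P'=\langle c\rangle$ has the complements $\langle h\rangle$,
$\langle g,ch^2\rangle$ and $\langle gh\rangle$ in the three groups $M_i$. The groups
$J_i^\circ\cap Y$ are generated by $h^8$, $c^2h^4$ and $c^{-2}h^4$, and the product of any
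two of them contains $z=c^4$. So $\Prim_\Q(G)\cong(\Z/2\Z)^2$, in agreement with
\cite[Theorem 1.1(5)]{BD2}.
\end{example}

\begin{example}\label{ex:missing}
Let $G=\F_3^2\rtimes\{\pm1\}$. This group is not quasi-elementary, and its proper quotients
are $S_3$, $C_2$ and the trivial group. By Theorem \ref{thm:quotients},
$\Prim_\Q(G)\cong\Z/2\Z$. It belongs to case (3), but it is not a direct product, and
$\F_3^2$ is not a minimal normal subgroup.
\end{example}

\end{document}
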